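\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{On a question by Lal\'in}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $m(k)$ be the Mahler measure of $x+x^{-1}+y+y^{-1}+k$. Identities such as $m(5)=6m(1)$ come from an isogeny that makes the symbols $\{x,y\}$ of two curves proportional. We prove that, apart from $k\mapsto\pm k$, this happens for only finitely many pairs of algebraic parameters. Neither the number field nor the degree of the isogeny is restricted.
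\end{abstract}

\noindent{\it keywords}: Mahler measure, elliptic curves, regulator, isogenies, unlikely intersections

\noindent{\it 2020 Mathematics Subject Classification}: 11R06, 19F27, 11G05, 11G50

\section{Introduction}

In \cite{Bo}, Boyd investigated the logarithmic Mahler measure $m(k)$ of
\[P_k(x,y)=x+\frac1x+y+\frac1y+k,\]
that is, the average of $\log|P_k|$ over the torus $|x|=|y|=1$. For $k\neq0,\pm4$ the equation $P_k=0$ defines an elliptic curve $E_k$. Boyd conjectured that, for integers $k$,
\begin{equation}\label{eq:boyd}
m(k)\stackrel{?}{\in}\Q^\times L'(E_k,0).
\end{equation}
Deninger \cite{De} and Rodriguez-Villegas \cite{RV} related this to Beilinson's conjectures, by expressing $2\pi m(k)$ through the periods of the regulator $r_k\in H^1(E_k(\C),\R)$ of the symbol $\{x_k,y_k\}$. Some cases of \eqref{eq:boyd} are now theorems; see \cite{RZ,Br}.

For isogenous curves, \eqref{eq:boyd} predicts identities between Mahler measures. Using a method of Rodriguez-Villegas \cite{RV2} and functional equations from \cite{KO,LR}, Lal\'in and Rogers \cite{LR} and Lal\'in \cite{La} proved
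\[m(8)=4m(2),\qquad m(5)=6m(1),\qquad m(16)=11m(1),\qquad m(3\ii)=5m(1).\]
At the end of \cite{La}, Lal\'in asks for the list of all identities of this kind.

Each of these identities reflects a relation in $K_2$. (The proofs work with divisors, which is equivalent up to torsion by \cite{GL}.) Let $k,l\in\Qb\setminus\{0,\pm4\}$ with $k^2\neq l^2$. We call $(k,l)$ a \emph{Boyd pair} if there are an isogeny $\varphi:E_k\to E_l$ and nonzero integers $a,b$ such that
\begin{equation}\label{eq:pair}
a\,\varphi^*\{x_l,y_l\}=b\,\{x_k,y_k\}\qquad\text{in }K_2(\Qb(E_k)).
\end{equation}
When $k^2$ is real, the periods of $r_k$ span $2\pi m(k)\Q$. Thus a Boyd pair with $k^2,l^2$ real has $m(k)/m(l)\in\Q$. We show that the list is finite, even over $\Qb$.

\begin{thm}\label{thm:main}
There are only finitely many Boyd pairs.
\end{thm}

Relation \eqref{eq:pair} implies, with $c=b/a$,
\begin{equation}\tag{A}\label{eq:A}
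(\sigma\varphi)^*r_{\sigma l}=c\,r_{\sigma k}\qquad\text{for every embedding }\sigma:\Qb\to\C.
\end{equation}
For integral parameters, this condition on real numbers is enough.

\begin{thm}\label{thm:int}
There are only finitely many pairs of algebraic integers $k,l\notin\{0,\pm4\}$ with $k^2\ne l^2$ for which \eqref{eq:A} holds with some isogeny $\varphi$ and some $c\in\R$.
\end{thm}

The main step is the following inequality, where $h$ is the absolute logarithmic Weil height.

\begin{thm}\label{thm:deg}
There is an absolute constant $C$ with the following property. If $k,l\in\Qb\setminus\{0,\pm4\}$, $k^2\neq l^2$, and \eqref{eq:A} holds with $c\in\R$, then
\[[\Q(k,l):\Q]\le\bigl(2+h(k)+h(l)+\log\deg\varphi\bigr)^C.\]
\end{thm}

These are statements of Zilber--Pink type. The closest earlier result that we know is due to Acuna, Akman, and Kerr \cite{AAK}, who proved finiteness of the locus where the real regulator of a single symbol vanishes in a tempered family. Here two symbols are compared along infinitely many modular curves, with an arbitrary ratio $c$.

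As in the method of Pila and Zannier \cite{PZ}, we play an upper bound for a Galois orbit against a lower bound. The lower bound comes from isogeny estimates \cite{MW,GR} and a height bound in the spirit of Runge's method (compare \cite{BP}). The usual counting of rational points does not give the upper bound, because the height of $c$ is not controlled. We use instead that $c$ is the same for all conjugates. After adjoining the de Rham matrix of $\varphi$, as in \cite{An}, the whole Galois orbit lies on a real analytic set that is too thin to carry a large orbit of small height. For polylogarithmic bounds in related counting problems, see \cite{Bi,BHKS}.

We do not prove \eqref{eq:boyd}, and our argument does not produce the finite list explicitly.

\section{The regulator near the cusps}

Throughout, $C$ denotes a constant that may change from line to line. We use the model of \cite{LR,La},
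\[Y^2=X(X^2+a_kX+1),\quad a_k=\frac{k^2}4-2,\qquad x,y=\frac{kX\mp2Y}{2X(X-1)},\]
with $\omega=dX/(2Y)$ and
\[j(E_k)=\frac{(k^4-16k^2+16)^3}{k^2(k^2-16)}.\]
The point $P=(1,k/2)$ has order $4$. For $(f)=\sum a_S(S)$ and $(g)=\sum b_T(T)$, put $(f)\diamond(g)=\sum a_Sb_T(S-T)$, modulo $(-S)\sim-(S)$. Then $(x)\diamond(y)=8(P)$ by \cite{LR}.

The function $k^2$ is a Hauptmodul for $X_1(4)$, so $(E_k,P)\cong(E_l,P)$ if and only if $k^2=l^2$. At the cusp $k=\infty$ we have
\begin{equation}\label{eq:tate}
(E_k,P)\cong(\mathbb G_m/u^{4\Z},u),\qquad k^2=u^{-1}+8+20u+\dots\in u^{-1}+\Z[[u]].
\end{equation}
Over $\C$ we use \eqref{eq:tate} for large $|k|$ and small $u$. Over $\C_p$ such a description with $|u|<1$ exists exactly when $|k|>1$. We write $z$ for the coordinate on $\mathbb G_m$, and $L=\log(1/|u|)$. We add the subscript $k$ when necessary.

The regulator $r_k$ is the class of $\eta=\log|x|\,d\arg y-\log|y|\,d\arg x$. If $E_k(\C)=\C^\times/q^\Z$, it is represented by $\im(\alpha_k\,dz/z)$ for a unique $\alpha_k\in\C$. Put
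\[\rho(k)^2=|\alpha_k|^2\log(1/|q|).\]
Up to a constant factor $\rho(k)$ is the Hodge norm of $r_k$, so $\rho^2$ is a real analytic function of $k$. Pulling back by an isogeny of degree $M$ multiplies the Hodge norm by $\sqrt M$. Hence \eqref{eq:A} gives
\begin{equation}\label{eq:norm}
\sqrt M\,\rho(\sigma l)=|c|\,\rho(\sigma k),\qquad M=\deg\varphi.
\end{equation}
Let $\delta(k)=\min(1/2,|k|,|k-4|,|k+4|,1/|k|)$.

\begin{lem}\label{lem:reg}
\begin{enumerate}
\item[(a)] As $k\to\infty$, we have $\alpha_k=\pm\frac L2(1+O(|u|))$ with a fixed sign, and
\[\rho(k)^2=L^3+8L^2\re u+O(L^2|u|^2).\]
\item[(b)] The function $\rho$ is bounded on bounded sets, and $\rho(k)\ge\delta(k)^C$.
\item[(c)] Locally $r_k=\im v(k)$, where $v$ is holomorphic with values in $H^1(E_k(\C),\C)$ and $dv/dk=[\omega]$.
\end{enumerate}
\end{lem}

\begin{proof}
Bloch's formula \cite{Bl,Za} reads $\alpha_k\log|q|=\pm8J_q(P)\pm8\ii D_q(P)$, with fixed signs. Here $D_q(z)=\sum_{n\in\Z}D(q^nz)$ is the elliptic dilogarithm, and
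\[J_q(z)=\sum_{n\ge0}J(q^nz)-\sum_{n\ge1}J(q^n/z)+\frac{\log^2|q|}3B_3\Bigl(\frac{\log|z|}{\log|q|}\Bigr),\]
where $J(z)=\log|z|\log|1-z|$ and $B_3$ is the Bernoulli polynomial. Since $B_3(1/4)=3/64$, in the situation \eqref{eq:tate} we get
\[8J_q(P)=2L^2+8L\re u+O(L|u|^2),\qquad D_q(P)=O(L|u|).\]
This proves (a). Near $k=0,\pm4$ the point $P$ has absolute value $1$ or $|q|^{1/2}$, so the Bernoulli term vanishes and $\rho$ is bounded.

For $k\notin[-4,4]$, the set $\gamma=\{|x|=1,\,|y|>1\}$ is a cycle on $E_k$. Writing $x=\e^{\ii\theta}$, we have $|\int_\gamma\eta|=\int_0^{2\pi}\log|y|\,d\theta$. The distance from $k+2\cos\theta$ to $[-2,2]$ is at most $|y|-1/|y|$. Looking at $\theta$ near $0$ or $\pi$, we see that the integral is $\gg\min(1,|k|)^{3/2}$. The Hodge norm of $\gamma$ is at most $\delta(k)^{-C}$, by the moderate growth of periods. This gives the lower bound in (b), which extends to real $k$ by continuity.

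Finally, on the total space of the family we have $d\log x\wedge d\log y=dk\wedge\omega$, as one checks using $xy=-1/X$. The imaginary part of this form is $d\eta$, so (c) follows from Stokes' theorem.
\end{proof}

In particular $c\neq0$ in \eqref{eq:A}. The counterpart of \eqref{eq:A} at the finite places is the following condition.
\begin{itemize}
\item[(B)] Under every embedding $\Qb\to\C_p$, we have $|k|>1$ if and only if $|l|>1$. In that case $\varphi$ is given in the coordinates \eqref{eq:tate} by $z\mapsto z^\beta$, with $\beta^3=cM$.
\end{itemize}

\begin{lem}\label{lem:B}
Relation \eqref{eq:pair} implies {\rm(B)} with $c=b/a$.
\end{lem}

\begin{proof}
This is the boundary computation of \cite{BG,SS}. If $|k|>1$ or $|l|>1$, both curves are Tate curves. For a function $f$ on $\C_p^\times/q^\Z$, let $|f|_t$ be its Gauss norm on the circle $|z|=\e^{-t}$. Put $\ell=\log(1/|q|)$ and
\[I\{f,g\}=\int_0^\ell\log|f|_t\;d\log|g|_t.\]
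The closed path $(\log|f|_t,\log|1-f|_t)$ stays in a tree, so $I$ is a homomorphism on $K_2$. Up to an additive constant, $\log|f|_t=-\frac\ell2\sum a_SB_2(\{(t-t_S)/\ell\})$, where $t_S=-\log|z(S)|$. Therefore
\[I\{f,g\}=\pm\frac{\ell^2}6\sum a_Sb_TB_3(\{(t_S-t_T)/\ell\}).\]
Thus $I\{x_k,y_k\}=\pm L_k^2$, with a fixed sign, if $|k|>1$. It is $0$ otherwise.

An isogeny of Tate curves has the form $z\mapsto z^\beta$, where $q_k^\beta=q_l^{\beta'}$ and $\beta\beta'=M$. It satisfies $I\circ\varphi^*=\beta'I$. So $|k|,|l|$ both exceed $1$, and $c=\beta'L_l^2/L_k^2=\beta^3/M$.
\end{proof}

For algebraic integers (B) is empty. Theorems \ref{thm:main} and \ref{thm:int} will therefore follow once we show that \emph{only finitely many $(k,l)$ with $k^2\neq l^2$ satisfy \eqref{eq:A} and {\rm(B)} for some $\varphi$ and some $c\in\R$}. Both conditions are preserved on passing to $(l,k,\hat\varphi,M/c)$, and on dividing $\varphi$ and $c$ by the same integer.

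\section{Absence of functional identities}

By a \emph{modular curve} we mean a component of the curve of triples $(k,l,\psi)$, where $\psi:E_k\to E_l$ is an isogeny of a given degree. It is \emph{nontrivial} if $k^2$ and $l^2$ are different functions on it. The functional equations of \cite{KO,LR} have at least three terms. We first show that there is none with two.

\begin{lem}\label{lem:two}
On a nontrivial modular curve, $\rho(l)/\rho(k)$ is not constant.
\end{lem}

\begin{proof}
Suppose that it is, and take a cusp where $k=\infty$. By Lemma \ref{lem:reg}, $l=\infty$ there too. Near this cusp $u_l=\zeta u_k^s$, with $s>0$ and $|\zeta|=1$. Lemma \ref{lem:reg}(a) shows that the constant is $s^{3/2}$, and then that
\[\re u_l=s\re u_k+O(|u_k|^2+|u_l|^2).\]
Since $\arg u_k$ is arbitrary, $s=\zeta=1$. Hence $k^2=l^2$.
\end{proof}

Let $\Pi(k)$ be the matrix whose columns are the periods of $\omega$ and $X\omega$. Its determinant is a nonzero constant. With $e_1=(1,0)^t$ and $v$ as in Lemma \ref{lem:reg}(c), we have
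\begin{equation}\label{eq:frame}
\Pi'=\Pi\,\Lambda(k)\,k',\qquad v'=\Pi e_1\,k'.
\end{equation}
Here $\Lambda$ has entries in $\Q(k)$, with poles only at $0,\pm4$, and $\Lambda(k)\,dk$ is invariant under $k\mapsto-k$. The system has regular singularities. If $k\ne0,\pm4$ is an element of a differential field, a \emph{frame} for $k$ is any solution $(\Pi,v)$ of \eqref{eq:frame} with $\det\Pi\neq0$.

Consider meromorphic functions $k_1,\dots,k_n$ on a disc, with frames $(\Pi_j,v_j)$. Write $i\sim j$ if $k_i,k_j$ are nonconstant and $(k_i,k_j)$ lies on a modular curve. Let $K\neq\C$ be a finitely generated extension of $\C$, consisting of meromorphic functions and containing the $k_j$. The systems \eqref{eq:frame} define a connection on a variety with function field $K$. Let $G$ be the identity component of the Zariski closure of its monodromy group. It acts on each frame by maps $(\Pi,v)\mapsto(\gamma\Pi,\gamma v+b)$.

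By differential Galois theory, the frames have transcendence degree at most $\dim G$ over $K$. If $\trdeg_\C K=1$, every algebraic relation over $K$ among the frames is preserved by $G$.

\begin{lem}\label{lem:AS}
\begin{enumerate}
\item[(a)] The group $G$ fixes the frames of the constant $k_j$. It is the product, over the classes of $\sim$, of groups $(\C^2)^s\rtimes\SL_2$. For a class with one element $s=1$. For a class $\{i,j\}$ with $k_i^2\neq k_j^2$, we have $s=2$.
\item[(b)] $\trdeg_\C K(\Pi_1,v_1,\dots,\Pi_n,v_n)\ge\dim G+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It is classical that pairwise non-isogenous, non-isotrivial elliptic curves have connected monodromy group $\prod\SL_2$. The translations in $G$ form a subrepresentation of a sum of standard representations of these factors. The product structure follows from Levi's theorem. Moreover, $s$ is the dimension of the span of the cohomology classes of the monodromy cocycles of the $v_j$ in the given class.

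To compute $s$ for $\{i,j\}$, we may work on the modular curve, with the frames given by periods. The cocycles are real, because $\im v$ is single valued. They represent the Eichler--Shimura classes of the weight $3$ modular forms $dv_i$ and $\psi^*dv_j$, and the Eichler--Shimura map is injective on modular forms. So if $s<2$, a nontrivial real combination of these two forms vanishes. The same combination of $r_{k_i}$ and $\psi^*r_{k_j}$ is then flat and single valued, hence zero. This contradicts Lemmas \ref{lem:reg}(b) and \ref{lem:two}. A class with one element is treated in the same way.

(b) We use the Ax--Schanuel theorem of \cite[Theorem A]{BCFN}. It concerns a flat principal connection whose Galois group $G$ has no Zariski dense proper analytic subgroup. It implies that an analytic curve in a horizontal leaf, with Zariski dense projection to the base, has Zariski closure of dimension at least $\dim G+1$. By Chevalley's theorem, a Zariski dense Lie subalgebra contains the derived algebra. By (a), the Lie algebra of $G$ is perfect. Thus the theorem applies, after a finite cover of the base.
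\end{proof}

We now write \eqref{eq:A} with the complex conjugates of $k_1=k$ and $k_2=l$ replaced by independent variables $k_3,k_4$. The unknowns are $k_1,\dots,k_4$ with their frames, elements $\lambda\ne0$ and $\mu$, and nonzero constants $M,c$. Put
\[\Phi=\begin{pmatrix}\lambda&\mu\\0&M/\lambda\end{pmatrix},\qquad g=\Pi_1\Phi\,\Pi_2^{-1}.\]
The conditions are
\begin{gather}
g(v_2-v_4)=c(v_1-v_3),\qquad g\Pi_4e_1\wedge\Pi_3e_1=0,\label{eq:sys}\\
k_1^2\ne k_2^2,\qquad k_3^2\neq k_4^2,\qquad\Pi_1e_1\wedge\Pi_3e_1\neq0.\label{eq:ineq}
\end{gather}

\begin{prop}\label{prop:AL}
Consider a solution of \eqref{eq:sys} and \eqref{eq:ineq} in meromorphic functions on a disc, and suppose that $K_0=\C(k_1,k_2,\lambda,\mu)$ has transcendence degree at most $1$ over $\C$. Then $k_3,k_4$ are algebraic over $K_0$, and $k_1$ is constant.
\end{prop}

\begin{proof}
Let $S\subset\{3,4\}$ be the set of $j$ for which $k_j$ is transcendental over $K_0$, and suppose $S\neq\emptyset$. No index in $S$ is equivalent to one outside $S$, so $G=G_S\times G'$ accordingly. Let $K_1$ be generated over $K_0$ by the $k_j$ with $j\notin S$ and their frames. Then $\trdeg_\C K_1\le1+\dim G'$. By Lemma \ref{lem:AS}(b), the $k_j$ with $j\in S$, together with their frames, have transcendence degree $t\ge\dim G_S$ over $K_1$.

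Each triple $(k_j,\Pi_j,v_j)$ contributes at most $1+3+2$ to $t$. The first equation in \eqref{eq:sys} determines one of the vectors $v_j$ with $j\in S$. There are three cases.
\begin{itemize}
\item If $|S|=1$, then $t\le4$ and $\dim G_S=5$.
\item If $|S|=2$ and $3\not\sim4$, the second equation in \eqref{eq:sys} gives one more relation. So $t\le9$ and $\dim G_S=10$.
\item If $|S|=2$ and $3\sim4$, then $k_3,\Pi_3$ are algebraic over $\C(k_4,\Pi_4)$. So $t\le6$ and $\dim G_S=7$.
\end{itemize}
All three are impossible, which proves the first assertion.

Now suppose that $k_1$ is nonconstant. We differentiate with respect to $k_1$, and take $K=K_0(k_3,k_4)$. We have $g'g^{-1}=\Pi_1A\Pi_1^{-1}$ for a matrix $A$ over $K$. Put
\[R=\Pi_1^{-1}(v_1-v_3),\qquad f=\Pi_1^{-1}\Pi_3e_1,\qquad\theta=1-\lambda k_2'/c\in K.\]
Differentiate the first equation in \eqref{eq:sys}, and use the second one together with $g\Pi_2e_1=\lambda\Pi_1e_1$. We obtain
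\begin{equation}\label{eq:der}
(AR-\theta e_1)\wedge f=0.
\end{equation}
This involves only the frames of $k_1$ and $k_3$. We apply the group of this pair to show that $A=0$.

If $1\not\sim3$, all of $\C^2\rtimes\SL_2$ acts on the first frame alone. The translations give $Aw\wedge f=0$ for all $w$. The images of $f$ under $\SL_2$ span the plane, so $A=0$.

If $1\sim3$, then $f$ is proportional to $\nu e_1$, where $\nu=\Pi_1^{-1}\gamma_0\Pi_1$ and $\gamma_0$ is a constant invertible matrix. By \eqref{eq:ineq}, $\gamma_0$ is not scalar. If $k_3^2\neq k_1^2$, we can translate $v_1$ alone, and we put $\eps=0$. Otherwise $k_3=\eps k_1$ with $\eps=\pm1$; then we may take $\Pi_3=\gamma_0\Pi_1$, and $v_3-\eps\gamma_0v_1$ is constant. In both cases the translations give
\[A(1-\eps\nu)w\wedge\nu e_1=0\qquad\text{for all }w.\]
Apply $\SL_2$ and evaluate at a general point of the disc. The equation then holds for every $\nu$ conjugate to $\gamma_0$, so $\nu e_1$ can be any vector $w_1$ not proportional to $e_1$. If $\eps=0$, this gives $A=0$. If $\eps=\pm1$, take $w=e_1$. Then $A(e_1-\eps w_1)\wedge w_1=0$ identically in $w_1$. The linear part gives $Ae_1=0$ and the quadratic part shows that $A$ is scalar. Again $A=0$.

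Since $e_1\wedge f\neq0$, equation \eqref{eq:der} now gives $\theta=0$. Thus $g$ and $gv_2-cv_1$ are constant. But $k_1^2\neq k_2^2$, so by Lemma \ref{lem:AS}(a) the group of the pair $(k_1,k_2)$ translates $v_1$ while fixing $v_2$. This is a contradiction.
\end{proof}

\section{Relationships between heights}

We use Pazuki's inequality \cite[Theorem 1.1]{Pa}: for an isogeny $E\to E'$ of degree $M$ over $\Qb$,
\begin{equation}\label{eq:paz}
|h(j(E))-h(j(E'))|\le9.204+12\log M.
\end{equation}
Note also that $h(j(E_k))=12h(k)+O(1)$.

\begin{prop}\label{prop:height}
Suppose that $k^2\neq l^2$ and that \eqref{eq:A} and {\rm(B)} hold, with $\varphi$ cyclic of degree $M$. Then $h(k),h(l)\ll\log2M$.
\end{prop}

\begin{proof}
Passing to the dual isogeny if necessary, we may assume $|c|\ge\sqrt M$. By \eqref{eq:paz}, it is enough to bound $h(k)$. Work over a number field of definition. Call a place \emph{deep} if it is finite and $|k|>1$, or if it is archimedean and $|k|>C_0M$. Here $C_0$ is a large absolute constant. The other places contribute $O(\log2M)$ to $h(k)$, so we may assume that deep places exist.

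At a deep archimedean place $\rho(l)\ge\rho(k)$ by \eqref{eq:norm}. By Lemma \ref{lem:reg}, $|l|$ is large too, and $|u_l|\ll|u_k|\ll(C_0M)^{-2}$. Write $\varphi^*(dz/z)=\beta\,dz/z$. Comparing areas, and using $\beta\alpha_l=c\alpha_k$, we get
\[|\beta|^2L_k=ML_l,\qquad\beta L_l=cL_k(1+O(|u_k|)).\]
Hence $|\im\beta|\ll|u_k|\sqrt{ML_l/L_k}$. On the other hand, $2\pi\ii\beta$ is a period of $dz/z$ on $E_l$, so $2\pi\im\beta\in4L_l\Z$. For large $C_0$ this forces $\im\beta=0$, and then $\beta\in\Z$. Thus $\varphi$ is $z\mapsto z^\beta$, and $\beta$ divides $M$. Moreover, $\beta^3=cM(1+O(|u_k|))$, so $\beta$ is the integer nearest to the real cube root of $cM$. In view of (B), \emph{the same integer $\beta$ occurs at all deep places}.

We deduce that there is a subgroup $\Gamma\subset E_k(\Qb)$, of order $n\ge2$, which is the group of $n$-th roots of unity in \eqref{eq:tate} at every deep place. If $|\beta|>1$, take the subgroup of order $|\beta|$ of the cyclic group $\ker\varphi$. If $|\beta|=1$, then $|cM|\ge M^{3/2}$ gives $M=1$. The point $\beta\varphi^{-1}(P)-P$ is nonzero because $k^2\neq l^2$. At every deep place it equals the fourth root of unity $u_l/u_k$. We let $\Gamma$ be the group it generates.

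At the deep places $E_k/\Gamma$ has Tate parameter $u_k^{4n}$. So $\log|j(E_k/\Gamma)|\ge16\log|k|-O(1)$ there, with no error term at the finite places. Summing, and using \eqref{eq:paz} with $n\le4M$, we get
\[16h(k)-O(\log2M)\le h(j(E_k/\Gamma))\le12h(k)+O(\log2M).\qedhere\]
\end{proof}

For an isogeny $\varphi:E_k\to E_l$ of degree $M$, the matrix of $\varphi^*$ on de Rham cohomology has the shape $\Phi$. That is,
\begin{equation}\label{eq:dR}
\varphi^*[\omega]=\lambda[\omega],\qquad\varphi^*[X\omega]=\mu[\omega]+(M/\lambda)[X\omega].
\end{equation}

\begin{lem}\label{lem:velu}
We have $h(\lambda),h(\mu)\ll h(k)+h(l)+\log2M$.
\end{lem}

\begin{proof}
For a nonzero $M$-torsion point $Q$ we have the standard bound $|X(Q)|_v\le C_v\max(1,|a_k|_v)$. At finite places $C_v=|M|_v^{-2}$, by the division polynomial of an integral model. At archimedean places $C_v\ll M^2$, by the series for $\wp$. So the sums $s_i=\sum X(Q)^i$ over the nonzero $Q\in\ker\varphi$ have height $\ll h(k)+\log2M$ for $i\le3$.

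V\'elu \cite{Ve} gives a model $E'$ of $E_k/\ker\varphi$ with the same differential and with abscissa $X'=X+\sum_Q(X(\cdot+Q)-X(Q))$. Its coefficients are fixed polynomials in $a_k,M,s_1,s_2,s_3$, and the coefficient of $X'^2$ is $a_k$. Comparing with $E_l$, we find that $\lambda^{12}$ is the quotient of the two discriminants. We also find $X'=\lambda^2\varphi^*X-b$, where $3b=a_k-\lambda^2a_l$. Translations act trivially on cohomology, so $[X'\omega]=M[X\omega]-s_1[\omega]$. Hence $\mu=(b-s_1)/\lambda$.
\end{proof}

\section{Relationships between conjugates}

In this section we prove Theorem \ref{thm:deg}. We need two lemmas. The first says that functions on an analytic set of dimension $6-r$ can be approximated using about $T^{6-r}$ parameters, to precision $\e^{-T/2}$. Let $\DD(R)\subset\C^6$ be the polydisc of radius $R$ about $0$.

\begin{lem}\label{lem:approx}
There is an absolute constant $C$ with the following property. Let $1\le r\le6$, $T_0\ge C$ and $T\ge CT_0$. Let $f=(f_1,\dots,f_r)$ be holomorphic and bounded by $1$ on $\DD(8)$, and write $f'=(\partial f_i/\partial t_j)_{i,j\le r}$. Put
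\[Z=\{t\in\DD(1):\ |f(t)|\le\e^{-T},\ |\det f'(t)|\ge\e^{-T_0}\}.\]
There is a space $V$ of functions on $Z$, with $\dim V\le T_0^CT^{6-r}$, such that every holomorphic function bounded by $1$ on $\DD(8)$ is within $\e^{-T/2}$ on $Z$ of an element of $V$.
\end{lem}

\begin{proof}
Put $\eps=\e^{-T_0}$. Let $p$ be a Taylor polynomial of $f$, of degree $O(T_0)$, with $|f-p|\le\eps^{10}$ on $\DD(4)$. Consider
\[\mathcal X=\{(s,w)\in\C^6\times\C:\ p(s)=0,\ 2w\det p'(s)=\eps\}.\]
This variety is empty or smooth of dimension $6-r$, and its degree is $T_0^{O(1)}$.

For $s\in\DD(2)$ and $|w|<2$, consider the map
\[y\longmapsto-\frac{2w}\eps\operatorname{adj}p'(s)\cdot\bigl(f(s+y)-p(s)-p'(s)y\bigr)\]
on the set of $y\in\C^r\times\{0\}$ with $|y|\le\eps^3$. Its values are $O(\eps^5)$ and its derivative is $O(\eps^2)$. So it has a unique fixed point $y(s,w)$, which is holomorphic in $(s,w)$. For $(s,w)\in\mathcal X$, the fixed point equation says precisely that $f(s+y)=0$.

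Let $t\in Z$. Newton's method in the first $r$ variables gives a zero $t^*$ of $f$ with $|t-t^*|\ll\e^{-T}/\eps$, and a zero $s$ of $p$ with $|t-s|\ll\eps^9$. Then $(s,w)\in\mathcal X$ for some $|w|\le1$, and $t^*=s+y(s,w)$.

If $F$ is holomorphic and bounded by $1$ on $\DD(8)$, then $F(s+y(s,w))$ is within $\e^{-T}$ of a polynomial of degree $O(T)$ for $|s|,|w|\le3/2$. By \cite{Ch}, the polynomials of degree at most $N$ restrict to a space of dimension at most $\binom{N+6-r}{6-r}\deg\mathcal X$ on $\mathcal X$. We take for $V$ the pullback of this space, with $N=O(T)$, under $t\mapsto(s,w)$.
\end{proof}

The second lemma is a form of a desingularization argument used by Wilkie \cite{Wi}.

\begin{lem}\label{lem:formal}
Let $\K$ be a field of characteristic $0$. Let $\mathcal A\subset\K[[t_1,\dots,t_6]]$ be a subring stable under partial derivatives, and let $\mathcal I=\{f\in\mathcal A:f(0)=0\}$. If the differentials $df(0)$, for $f\in\mathcal I$, span a space of dimension $r$, then $\mathcal I$ vanishes on a smooth formal germ of dimension $6-r$ through $0$.
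\end{lem}

\begin{proof}
Choose $f_1,\dots,f_r\in\mathcal I$ with independent differentials, say with invertible Jacobian matrix in $t_1,\dots,t_r$. They define a smooth germ. For $j>r$, the derivation
\[f\longmapsto\det\frac{\partial(f_1,\dots,f_r,f)}{\partial(t_1,\dots,t_r,t_j)}\]
is tangent to the germ, and it preserves $\mathcal I$ by the definition of $r$. These derivations span the tangent bundle of the germ. So all derivatives along the germ of any $f\in\mathcal I$ vanish at $0$.
\end{proof}

We also use two theorems of Seidenberg \cite{S1,S2} on differential fields of characteristic $0$.
\begin{itemize}
\item \emph{Elimination.} Fix a finite system of differential polynomial equations and inequations over $\Q$, in tuples $\xi,\zeta$. Whether a given $\xi$ can be completed to a solution in some differential extension field depends only on which of finitely many fixed differential polynomials vanish at $\xi$.
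\item \emph{Embedding.} A finitely generated differential field embeds in the field of meromorphic functions on a disc.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
By symmetry it is enough to bound $[\Q(k):\Q]$. Suppose that this is impossible. By Lemma \ref{lem:velu} we obtain a sequence of solutions of \eqref{eq:A}, with $k^2\ne l^2$, and integers $H\to\infty$ such that
\[\log M,\ h(k),\ h(l),\ h(\lambda),\ h(\mu)\le H,\qquad\frac{\log[\Q(k):\Q]}{\log H}\to\infty.\]

\emph{Step 1: conventions.}
Fix a nonprincipal ultrafilter on the set of indices. All objects below are sequences, and we omit the index. Assertions and limits are taken along the ultrafilter, and constants do not depend on the index. A quantity is \emph{moderate} if it is at most $H^C$ for some constant $C$.

Let $\mathcal O$ be the ring of complex sequences $a$ with $|a|\le\exp(H^C)$ for some $C$. Let $\mathfrak m$ be the ideal of those with $|a|\le\exp(-H^C)$ for every $C$. Then $\K=\mathcal O/\mathfrak m$ is a field of characteristic $0$. We call the elements of $\mathcal O\setminus\mathfrak m$ \emph{units}.

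Let $F=\Q(k,l,\lambda,\mu)$. A set of embeddings $\sigma:F\to\C$ is \emph{sparse} if its proportion among all embeddings tends to $0$. Given countably many sparse sets, some $\sigma$ avoids each of them. Indeed, at the $n$-th index choose $\sigma$ outside the first $i$ sets, with $i\le n$ as large as possible.

If $\theta\in F^\times$, the proportion of $\sigma$ with $\bigl|\log|\sigma\theta|\bigr|\ge T$ is at most $2h(\theta)/T$. In particular, if $h(\theta)$ is moderate, then $\sigma\theta$ is a unit for all $\sigma$ outside a sparse set.

\emph{Step 2: the algebraic relations.}
Write $(k,l,\lambda,\mu)$ as $\xi=(\xi_1,\dots,\xi_4)$. Call a set of coordinates \emph{independent} if it is annihilated by no nonzero polynomial over $\Q$ of moderate degree. By assumption $\{\xi_1\}=\{k\}$ is independent. After renumbering the other three, let $\{\xi_1,\dots,\xi_d\}$ be a maximal independent set.

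For each $j>d$ there is a nonzero $Q_j\in\Z[Z_1,\dots,Z_d,Z_j]$ of moderate degree with $Q_j(\xi)=0$. Choose it with a minimal set of monomials and with coprime coefficients. By Cramer's rule, these coefficients are proportional to minors of the matrix of conjugates of the monomials. Hence they are at most $\exp(H^C)$. By independence, $Q_j(\xi_1,\dots,\xi_d,Z_j)$ is not the zero polynomial. Replacing $Q_j$ by a suitable derivative with respect to $Z_j$, we may assume that $U=\prod_{j>d}\partial Q_j/\partial Z_j$ does not vanish at $\xi$.

Let $W$ be the $\Q$-irreducible component through $\xi$ of the locus $\{Q_j=0,\ j>d\}$. It has dimension $d$ and moderate degree. Let $\partial$ be the derivation of $\Q[Z_1,\dots,Z_4,1/U]$ with
\[\partial Z_1=1,\qquad\partial Z_2=\dots=\partial Z_d=0,\qquad\partial Q_j=0.\]
It induces a derivation of $\Q(W)$.

Evaluating a fixed differential polynomial $\Theta\in\Z\{Z_1,\dots,Z_4\}$ by means of $\partial$ gives a fraction $R_\Theta/U^i$. Here $R_\Theta$ is a fixed integer polynomial in the coordinates and the partial derivatives of the $Q_j$. So $R_\Theta(\xi)$ has moderate height. Moreover,
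\begin{equation}\label{eq:generic}
R_\Theta(\xi)=0\quad\Longleftrightarrow\quad R_\Theta\text{ vanishes on }W.
\end{equation}
Otherwise, by B\'ezout's theorem, $\xi$ would lie on a $\Q$-variety of dimension $d-1$ and moderate degree. Its projection to the first $d$ coordinates would contradict independence.

\emph{Step 3: the analytic relations.}
Discard the sparse set of $\sigma$ for which one of $1/\delta(\sigma k)$, $1/\delta(\sigma l)$, $|\sigma\lambda|$, $|\sigma\mu|$ exceeds $\exp(H^2)$. Any remaining $\sigma$ shows, by \eqref{eq:norm} and Lemma \ref{lem:reg}, that $c$ is a unit. In $\C^6$, with coordinates $(k_1,k_2,\lambda,\mu,k_3,k_4)$, consider the points
\[z_\sigma=(\sigma k,\sigma l,\sigma\lambda,\sigma\mu,\overline{\sigma k},\overline{\sigma l}).\]

The region $\delta\ge\exp(-H^2)$ is covered by $O(H^2)$ discs, each with radius $1/32$ of the distance from its center to $\{0,\pm4\}$. Use these discs for $k_1,k_2$, their mirror images for $k_3,k_4$, and the disc of radius $2\exp(H^2)$ for $\lambda,\mu$. The $z_\sigma$ are then distributed among a moderate number of polydiscs, which we call \emph{charts}.

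On each chart take frames for $k_1,k_2$ given by periods, with $\im v=r_k$. Since the singularities are regular, they can be chosen bounded by $\exp(H^C)$ on the $16$-fold enlargement of the chart. For $k_3,k_4$ take the reflected frames, such as $\Pi_3(k_3)=\overline{\Pi_1(\bar k_3)}$ and $v_3(k_3)=\overline{v_1(\bar k_3)}$.

At $z_\sigma$, the matrix $g$ is the integer matrix of $(\sigma\varphi)^*$, by \eqref{eq:dR}. Also $v_1-v_3=2\ii r_{\sigma k}$ and $v_2-v_4=2\ii r_{\sigma l}$. So \eqref{eq:sys} holds at $z_\sigma$: the first equation is \eqref{eq:A}, and the second follows by conjugating $g\Pi_2e_1=\lambda\Pi_1e_1$. The number $\Pi_1e_1\wedge\Pi_3e_1$ is $\pm2\ii$ times the covolume of the period lattice, so it is a unit.

Let $\mathcal A$ be the countable ring of integer polynomial expressions in the following functions and their partial derivatives: the six coordinates, the $Q_j$, and the three scalar functions whose vanishing expresses \eqref{eq:sys}, multiplied by $\lambda$. Each such expression is holomorphic on the $8$-fold enlargements of all charts, and is bounded there by $\exp(H^C)$ for some $C$.

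\emph{Step 4: an auxiliary polynomial.}
Fix $f_1,\dots,f_{7-d}\in\mathcal A$, a maximal minor $\mathcal J$ of their Jacobian matrix, and an integer $C_0$. We claim that, for some constant $C_1$, the set
\[\Sigma=\{\sigma:\ |\mathcal J(z_\sigma)|\ge\exp(-H^{C_0}),\ \ \max_i|f_i(z_\sigma)|\le\exp(-H^{C_1})\}\]
is sparse.

Rescale each chart to $\DD(1)$, and divide the $f_i$ by their bounds. For a suitable constant $C_2\ge3$, the rescaled minor is at least $\e^{-T_0}$ on $\Sigma$, where $T_0=H^{C_2}$. Put
\[N=H^{C_3},\qquad T=NH^{C_2+1},\]
with a large integer $C_3$ to be chosen. Then take $C_1$ so large that the rescaled $f_i$ are at most $\e^{-T}$ on $\Sigma$.

Consider the $2^{N^{d+1}}$ polynomials in $Z_1,\dots,Z_d$ of degree less than $N$ in each variable, with integer coefficients in $[0,2^N)$. They are bounded by $\e^{T/8}$ on the enlarged charts. Apply Lemma \ref{lem:approx} on each chart, with $r=7-d$. As functions on $\Sigma$, our polynomials are within $\e^{-3T/8}$ of a space of dimension at most $H^CT^{d-1}$, where $C$ does not depend on $C_3$.

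In this space, with the supremum norm, the ball of radius $2\e^{T/8}$ is covered by $\exp(O(H^CT^d))\le\exp(H^{C'}N^d)$ balls of radius $\e^{-T}$. Again $C'$ does not depend on $C_3$. For $C_3>C'$, the box principle gives two of our polynomials whose difference $Q$ satisfies $|Q(\sigma\xi)|\le\e^{-T/4}$ on $\Sigma$. By independence $Q(\xi)\neq0$, and $h(Q(\xi))\ll NH$. So the proportion of $\Sigma$ is $O(NH/T)$, which tends to $0$. This proves the claim.

\emph{Step 5: passage to a functional identity.}
Choose $\sigma$ outside all the sets of Step 4, and such that the images under $\sigma$ of $\lambda$, of $k^2-l^2$, of $U(\xi)$ and of all the nonzero $R_\Theta(\xi)$ are units. Take Taylor expansions at $z_\sigma$ and reduce their coefficients modulo $\mathfrak m$. This maps $\mathcal A$ and the entries of the frames to $\K[[t_1,\dots,t_6]]$, compatibly with derivatives.

By Step 4, the integer $r$ of Lemma \ref{lem:formal} is at most $6-d$. So there is a smooth formal germ, of dimension at least $d$, on which every $f\in\mathcal A$ with $f(z_\sigma)\in\mathfrak m$ vanishes. Let $\mathcal F$ be the fraction field of its coordinate ring, and let $\tilde\xi\in\mathcal F^4$ consist of the coordinates corresponding to $\xi$. In $\mathcal F$ we have $Q_j(\tilde\xi)=0$, $U(\tilde\xi)\neq0$, \eqref{eq:sys} and \eqref{eq:ineq}. The vector fields on the germ, with coefficients in $\mathcal F$, form a space of dimension at least $d$. Each of them kills $c$ and $M$, and for each of them the frames satisfy \eqref{eq:frame}.

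Suppose that such a vector field kills $\tilde\xi_1,\dots,\tilde\xi_d$. Then it kills all of $\tilde\xi$. By the embedding theorem and the first assertion of Proposition \ref{prop:AL}, it kills $k_3$ and $k_4$, so it is zero. Counting dimensions, we find a vector field $\tilde\partial$ with
\[\tilde\partial\tilde\xi_1=1,\qquad\tilde\partial\tilde\xi_2=\dots=\tilde\partial\tilde\xi_d=0.\]

In the differential field $(\mathcal F,\tilde\partial)$ we have $\Theta(\tilde\xi)=R_\Theta(\tilde\xi)/U(\tilde\xi)^i$. If $R_\Theta(\xi)=0$, this vanishes, because $R_\Theta\in\mathcal A$. If $R_\Theta(\xi)\neq0$, it has a nonzero constant term. By \eqref{eq:generic}, each fixed $\Theta$ therefore vanishes at $\tilde\xi$ if and only if it vanishes at the generic point of $W$ in $(\Q(W),\partial)$.

Apply the elimination theorem to the system of Proposition \ref{prop:AL}, eliminating $k_3,k_4,c,M$ and the frames. Only finitely many $\Theta$ are involved. So, for some index of our sequence, the generic point of $W$ can be completed to a solution. Embed this solution in a field of meromorphic functions. Then $k_1=Z_1$ is nonconstant, $Z_2,\dots,Z_d$ are constant, and the remaining $Z_j$ are algebraic over these. This contradicts the second assertion of Proposition \ref{prop:AL}.
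\end{proof}

\section{Conclusion of the proof}

Let $(k,l,\varphi,c)$ satisfy \eqref{eq:A} and (B), with $k^2\neq l^2$.

Suppose first that $E_k$ has no complex multiplication. We may take $\varphi$ cyclic, and then its degree $M$ is the least degree of an isogeny $E_k\to E_l$. Let $n=[\Q(k,l):\Q]$. Gaudron and R\'emond \cite[Th\'eor\`eme 1.4]{GR} prove
\[M\le10^7n^2\bigl(\max(h_F(E_k),985)+4\log n\bigr)^2,\]
where the Faltings height satisfies $h_F(E_k)\le h(k)+O(1)$. Proposition \ref{prop:height} and Theorem \ref{thm:deg} give
\[h(k),h(l)\ll\log2M,\qquad n\ll(\log2M)^C.\]
Hence $M$ is bounded, and so are $h(k)$, $h(l)$ and $n$. By Northcott's theorem there are finitely many such pairs.

Now let $E_k$ have complex multiplication by an order $\mathfrak o$ of discriminant $\Delta$. In this case $\varphi$ need not be a multiple of a minimal isogeny, and we argue directly from \eqref{eq:norm}. If $|k|$ is large, then in \eqref{eq:tate} we have $L=\pi\sqrt{|\Delta|}/(4a)$ for a positive integer $a=a(k)$, and $E_k\cong\C/\mathfrak a$ for an ideal $\mathfrak a$ of norm $a$. For each $\Delta$, only $O(1)$ values of $k$ have $a(k)\le2$.

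We claim that, for large $|\Delta|$, some conjugate of $k$ is large and has $a\le2$. Let $\mathfrak a$ be an invertible ideal, and choose any $\mathfrak o$-isomorphism $E_k[4]\cong\frac14\mathfrak a/\mathfrak a$. By the main theorem of complex multiplication, $\C/\mathfrak a$ with the image of $P$ is a conjugate of $(E_k,P)$. Suppose that $\mathfrak a$ has norm $a\le2$ and that $2P$ is not sent to $a/2$. Then the coordinate $z=\e^{\pm2\pi\ii w/a}$, for $w\in\C/\mathfrak a$, puts this conjugate in the form \eqref{eq:tate}.

If $(\mathfrak o/2\mathfrak o)^\times$ is nontrivial, we can arrange this with $\mathfrak a=\mathfrak o$. Otherwise $2\mathfrak o=\mathfrak p\bar{\mathfrak p}$ splits. Then $a/2$ generates the module $\frac12\mathfrak a/\mathfrak a$ for $\mathfrak a=\mathfrak o$ but not for $\mathfrak a=\mathfrak p$, so one of these two choices works. This proves the claim. By Lemma \ref{lem:reg}, the conjugates of $k$ that maximize $\rho$ have $a\le2$.

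Suppose that there are infinitely many pairs with complex multiplication. Let $f,f'$ be the conductors of the orders of $E_k,E_l$. By symmetry we may assume $f\ge f'$, so that $|\Delta|\to\infty$. By \eqref{eq:norm}, the ratio $\kappa=\rho(\sigma l)/\rho(\sigma k)$ does not depend on $\sigma$. Conjugate the pair so that $\rho(k)$, and hence $\rho(l)$, is maximal. All conjugates of $k$ over $\Q(l)$ also maximize $\rho$. Therefore
\[[\Q(k,l):\Q(l)]=O(1).\]
Since class numbers tend to infinity, so does the absolute value of the discriminant of the order of $E_l$. Thus $a(l)\le2$ as well.

The ring class fields of conductors $f$ and $f'$ intersect in that of conductor $f_0=\gcd(f,f')$. So the first has bounded degree over the last. By the class number formula for orders, $f/f_0$ is bounded, and hence so is $f'/f_0$. It follows that $\kappa$ is bounded above and below, and that $E_k$ and $E_l$ are linked by some isogeny of bounded degree. Thus all conjugates of all our pairs lie on a fixed finite union $\mathcal Y$ of nontrivial modular curves.

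Pass to a subsequence with $\kappa\to\kappa_0>0$. By Lemma \ref{lem:two}, the real analytic set $\{\rho(l)=\kappa_0\rho(k)\}\subset\mathcal Y$ is closed and has measure zero. The map $j(E_k):\mathcal Y\to\C$ is finite, so the image of this set misses a closed disc. On the compact preimage of the disc, $\rho(l)/\rho(k)$ stays away from $\kappa_0$. So for large $|\Delta|$ in our sequence, no conjugate of $j(E_k)$ lies in the disc. But the singular moduli of discriminant $\Delta$ become equidistributed for the hyperbolic measure as $|\Delta|\to\infty$, by Duke \cite{Du} and Clozel--Ullmo \cite{CU}. This contradiction completes the proof of Theorems \ref{thm:main} and \ref{thm:int}. \qed

\medskip

It remains to determine the finite list, and to treat identities with three or more terms, for which we have no analogue of Proposition \ref{prop:height}. One also expects that, for real $k^2\ne l^2$, every rational value of $m(k)/m(l)$ at algebraic parameters comes from a Boyd pair. Our methods say nothing about this.

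\begin{thebibliography}{BCFN}
\small
\bibitem[AAK]{AAK} R. J. Acuna, D. Akman, M. Kerr, Real regulator maps with finite 0-locus, arXiv:2407.10392.
\bibitem[An]{An} Y. Andr\'e, \emph{G-functions and geometry}, Vieweg, 1989.
\bibitem[BP]{BP} Y. Bilu, P. Parent, Serre's uniformity problem in the split Cartan case, \emph{Ann. of Math.} 173 (2011).
\bibitem[Bi]{Bi} G. Binyamini, Point counting for foliations over number fields, \emph{Forum Math. Pi} 10 (2022).
\bibitem[BHKS]{BHKS} G. Binyamini, N. Hirata-Kohno, M. Kawashima, Y. Salant, Counting theorems for algebraic relations, arXiv:2604.15189.
\bibitem[BCFN]{BCFN} D. Bl\'azquez-Sanz, G. Casale, J. Freitag, J. Nagloo, A differential approach to Ax--Schanuel, I, arXiv:2102.03384.
\bibitem[Bl]{Bl} S. Bloch, \emph{Higher regulators, algebraic $K$-theory, and zeta functions of elliptic curves}, CRM Monograph Series 11, 2000.
\bibitem[BG]{BG} S. Bloch, D. Grayson, $K_2$ and $L$-functions of elliptic curves: computer calculations, \emph{Contemp. Math.} 55 (1986).
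\bibitem[Bo]{Bo} D. W. Boyd, Mahler's measure and special values of $L$-functions, \emph{Experiment. Math.} 7 (1998).
\bibitem[Br]{Br} F. Brunault, Regulators of Siegel units and applications, \emph{J. Number Theory} 163 (2016).
\bibitem[Ch]{Ch} M. Chardin, Une majoration de la fonction de Hilbert et ses cons\'equences pour l'interpolation alg\'ebrique, \emph{Bull. Soc. Math. France} 117 (1989).
\bibitem[CU]{CU} L. Clozel, E. Ullmo, \'Equidistribution des points de Hecke, in \emph{Contributions to automorphic forms, geometry, and number theory}, Johns Hopkins Univ. Press, 2004.
\bibitem[De]{De} C. Deninger, Deligne periods of mixed motives, $K$-theory and the entropy of certain $\Z^n$-actions, \emph{J. Amer. Math. Soc.} 10 (1997).
\bibitem[Du]{Du} W. Duke, Hyperbolic distribution problems and half-integral weight Maass forms, \emph{Invent. Math.} 92 (1988).
\bibitem[GR]{GR} \'E. Gaudron, G. R\'emond, Th\'eor\`eme des p\'eriodes et degr\'es minimaux d'isog\'enies, \emph{Comment. Math. Helv.} 89 (2014).
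\bibitem[GL]{GL} A. B. Goncharov, A. M. Levin, Zagier's conjecture on $L(E,2)$, \emph{Invent. Math.} 132 (1998).
\bibitem[KO]{KO} N. Kurokawa, H. Ochiai, Mahler measures via the crystalization, \emph{Comment. Math. Univ. St. Pauli} 54 (2005).
\bibitem[La]{La} M. N. Lal\'in, On a conjecture by Boyd, \emph{Int. J. Number Theory} 6 (2010), arXiv:0908.1435.
\bibitem[LR]{LR} M. N. Lal\'in, M. D. Rogers, Functional equations for Mahler measures of genus-one curves, \emph{Algebra Number Theory} 1 (2007).
\bibitem[MW]{MW} D. Masser, G. W\"ustholz, Estimating isogenies on elliptic curves, \emph{Invent. Math.} 100 (1990).
\bibitem[Pa]{Pa} F. Pazuki, Modular invariants and isogenies, \emph{Int. J. Number Theory} 15 (2019).
\bibitem[PZ]{PZ} J. Pila, U. Zannier, Rational points in periodic analytic sets and the Manin--Mumford conjecture, \emph{Rend. Lincei Mat. Appl.} 19 (2008).
\bibitem[RV]{RV} F. Rodriguez-Villegas, Modular Mahler measures I, in \emph{Topics in number theory}, Kluwer, 1999.
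\bibitem[RV2]{RV2} F. Rodriguez-Villegas, Identities between Mahler measures, arXiv:math/0612670.
\bibitem[RZ]{RZ} M. Rogers, W. Zudilin, On the Mahler measure of $1+X+1/X+Y+1/Y$, \emph{Int. Math. Res. Not.} (2014).
\bibitem[SS]{SS} N. Schappacher, A. J. Scholl, The boundary of the Eisenstein symbol, \emph{Math. Ann.} 290 (1991).
\bibitem[S1]{S1} A. Seidenberg, An elimination theory for differential algebra, \emph{Univ. California Publ. Math.} 3 (1956).
\bibitem[S2]{S2} A. Seidenberg, Abstract differential algebra and the analytic case, \emph{Proc. Amer. Math. Soc.} 9 (1958); II, ibid. 23 (1969).
\bibitem[Ve]{Ve} J. V\'elu, Isog\'enies entre courbes elliptiques, \emph{C. R. Acad. Sci. Paris} 273 (1971).
\bibitem[Wi]{Wi} A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, \emph{J. Amer. Math. Soc.} 9 (1996).
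\bibitem[Za]{Za} D. Zagier, The Bloch--Wigner--Ramakrishnan polylogarithm function, \emph{Math. Ann.} 286 (1990).
\end{thebibliography}

\end{document}
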